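\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{On the Gy\H{o}ri--Keszegh triangle packing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri and Keszegh proved that a $K_4$-free graph with $n$ vertices and $e$ edges has at least $e-\lfloor n^2/4\rfloor$ edge-disjoint triangles. They conjectured that $\lfloor n^2/4\rfloor$ can be replaced by $r(n-r)$, where $r$ is the size of any greedy partition of the graph into cliques. He, Ma, Wang and Zu refuted the triangle count from which this bound was to follow, and asked whether the bound itself is true. In this paper, we prove the conjectured bound for fractional triangle packings, with no error term and for every $n$. For edge-disjoint triangles we prove it up to an error of $O(n^{7/4}\log^4 n)$, which settles the question asymptotically; the previous error could be quadratic in $n$. When $r\ge n/2$ we prove the conjecture exactly.
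\end{abstract}

\section{Introduction}

Mantel's theorem says that an $n$-vertex triangle-free graph has at most $\lfloor n^2/4\rfloor$ edges. The same number governs decompositions of arbitrary graphs. Erd\H{o}s, Goodman and P\'osa~\cite{EGP} split the edges of every $n$-vertex graph into at most $\lfloor n^2/4\rfloor$ cliques. Chung~\cite{Chung}, Gy\H{o}ri and Kostochka~\cite{GK1979} and Kahn~\cite{Kahn} showed that the orders of the cliques can be made to sum to at most $2\lfloor n^2/4\rfloor$.

Erd\H{o}s (see~\cite[Problem 43]{Tuza}) proposed a strengthening. Let $p^*(G)$ be the least value of $\sum_Q(|Q|-1)$ over all decompositions of $E(G)$ into cliques $Q$. Is $p^*(G)\le\lfloor n^2/4\rfloor$? Balogh, He, Krueger, Nguyen and Wigal~\cite{BHKNW} proved this fractionally and asymptotically, and Zhang~\cite{Zhang} recently proved it for large $n$. Write $t(G)$ for the number of triangles of $G$, and $t_e(G)$ for the largest number of edge-disjoint ones. A $K_4$-free graph satisfies $p^*(G)=e(G)-t_e(G)$, and for these graphs the answer is known for all $n$.

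\begin{thm}[Gy\H{o}ri and Keszegh~\cite{GK2017}]\label{thm:GK}
If $G$ is a $K_4$-free graph with $n$ vertices and $e$ edges, then $t_e(G)\ge e-\lfloor n^2/4\rfloor$.
\end{thm}

Extensions to larger cliques are given in~\cite{BW,HM,LZ}. All of them measure the number of edges against a Tur\'an number. The proof of Theorem~\ref{thm:GK} suggests a finer benchmark, which depends on the following notion.

\begin{dfn}
A partition $P=\{T_1,\dots,T_r\}$ of $V(G)$ into cliques with $|T_1|\ge\dots\ge|T_r|$ is \emph{greedy} if, for every $\ell\ge1$, no $K_{\ell+1}$ is contained in the union of the cliques $T_i$ with $|T_i|\le\ell$. The number $r$ is its \emph{size}.
\end{dfn}

Huang and Shi~\cite{HS} proved that a $K_4$-free graph with a greedy partition of size $r$ satisfies
\begin{equation}\label{eq:HS}
t_e(G)\ge t(G)/r.
\end{equation}
Gy\H{o}ri and Keszegh deduced Theorem~\ref{thm:GK} from \eqref{eq:HS} and a lower bound on $t(G)$. They expected more to be true.

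\begin{conj}[Gy\H{o}ri and Keszegh~\cite{GK2017}]\label{conj}
Let $G$ be a $K_4$-free graph with $n$ vertices, $e$ edges and a greedy partition of size $r$. Then
\[
\text{\rm(a)}\quad t(G)\ge r\bigl(e-r(n-r)\bigr)\qquad\text{and}\qquad\text{\rm(b)}\quad t_e(G)\ge e-r(n-r).
\]
\end{conj}

Part (b) says that $p^*(G)\le r(n-r)$. For instance, if the vertices of $G$ can be partitioned into triangles, it replaces $n^2/4$ by $2n^2/9$. Part (a) implies part (b) by \eqref{eq:HS}.

He, Ma, Wang and Zu~\cite{HMWZ} disproved (a). They showed that it holds after subtracting the number $\omega(P)$ of triples of cliques of $P$ that induce one of four special graphs, and that the loss can be of order $n^3$. With \eqref{eq:HS} this gives $t_e(G)\ge e-r(n-r)-\omega(P)/r$, where the last term can be of order $n^2$. They left (b) as an open question.

In this paper, we first prove the fractional form of (b). A \emph{fractional triangle packing} gives nonnegative weights to the triangles so that the triangles on each edge have total weight at most $1$. Its \emph{size} is the total weight, and $t_e^*(G)$ denotes the largest possible size.

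\begin{thm}\label{thm:frac}
Let $G$ be a $K_4$-free graph with $n$ vertices, $e$ edges and a greedy partition of size $r$. Then
\[
t_e^*(G)\ge e-r(n-r).
\]
\end{thm}

Equality holds for complete tripartite graphs, and also for an infinite family of the counterexamples to (a); see Section~\ref{sec:remarks}. Our second result transfers the bound to edge-disjoint triangles.

\begin{thm}\label{thm:int}
There is an absolute constant $C$ with the following property. Let $G$ be as in Theorem~\ref{thm:frac}, and suppose that $m:=e-r(n-r)>0$. Then
\[
t_e(G)\ge m-Cn^{1/4}m^{3/4}\log^4(2+m/n).
\]
In particular, $t_e(G)\ge(1-o(1))m$ as $m/n\to\infty$, and $p^*(G)\le r(n-r)+O(n^{7/4}\log^4n)$.
\end{thm}

The third result has no error term. It also strengthens Theorem~\ref{thm:GK}, since $\beta(n-\beta)\le n^2/4$ for every real $\beta$.

\begin{thm}\label{thm:exact}
Let $G$ be as in Theorem~\ref{thm:frac}, and let $\beta$ be the largest real root of $x^3-nx^2+ex-t(G)$. Then $\beta\ge r$ and $t_e(G)\ge e-\beta(n-\beta)$. Both parts of Conjecture~\ref{conj} hold if $r+\beta\ge n$, and hence whenever $r\ge n/2$.
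\end{thm}

We do not prove (b) exactly in the remaining range $r+\beta<n$. There our result for edge-disjoint triangles is Theorem~\ref{thm:int}.

Following~\cite{HMWZ}, we study pairs and triples of cliques of the partition. The bound \eqref{eq:HS} treats all triples alike, and so it has to pay for the deficient ones. We show that the deficient triples can be avoided altogether. Our proofs use no computer search.

Section~\ref{sec:frac} contains the proof of Theorem~\ref{thm:frac}. Theorems~\ref{thm:int} and~\ref{thm:exact} are proved in Sections~\ref{sec:int} and~\ref{sec:exact}. Section~\ref{sec:remarks} discusses tightness, other classes of graphs, and what remains open.

\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

We derive the theorem from two lemmas in Subsection~\ref{sub:main}, and prove the lemmas in Subsections~\ref{sub:local} and~\ref{sub:key}.

From now on, $G$ is a $K_4$-free graph with $n$ vertices and $e$ edges, $P=\{T_1,\dots,T_r\}$ is a greedy partition of $G$, and $m=e-r(n-r)$. We use the following notation.
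\begin{itemize}
\item For $i\in[r]$, let $E_i$ be the set of edges inside $T_i$. Put $a_i=1$ if $|T_i|=3$, and $a_i=0$ otherwise.
\item For distinct $i,j$, let $E_{ij}$ be the set of edges between $T_i$ and $T_j$. The \emph{surplus} of the pair is
\[
s_{ij}=|E_{ij}|-(|T_i|+|T_j|-2).
\]
\item For distinct $i,j,k$, let $\rho_{ijk}$ be the number of triangles with one vertex in each of $T_i,T_j,T_k$. The triple $ijk$ is \emph{good} if $\rho_{ijk}\ge s_{ij}+s_{ik}+s_{jk}$.
\end{itemize}
The triangles counted by $\rho_{ijk}$ are pairwise edge-disjoint. Indeed, if two of them shared an edge, their other vertices would lie in the same clique of $P$ and complete a $K_4$.

We have $|E_i|=|T_i|-1+a_i$ and $\sum_{i<j}(|T_i|+|T_j|-2)=(r-1)(n-r)$. Therefore
\begin{equation}\label{eq:m}
m=\sum_i a_i+\sum_{i<j}s_{ij}.
\end{equation}

\subsection{Completing the Proof, Assuming Lemmas~\ref{lem:local} and~\ref{lem:key}}\label{sub:main}

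The first lemma contains all the structure of $G$ that we need.

\begin{lem}\label{lem:local}
Let $i,j,k,l\in[r]$ denote distinct indices.
\begin{enumerate}
\item[\rm(i)] We have $s_{ij}\le2$. If $s_{ij}>0$, then $E_i\cup E_{ij}$ contains $s_{ij}+a_i$ edge-disjoint triangles.
\item[\rm(ii)] If $s_{ij},s_{ik},s_{il}>0$, then at least one of the triples $ijk$, $ijl$, $ikl$ is good.
\end{enumerate}
\end{lem}

The second lemma is an inequality for weighted graphs.

\begin{lem}\label{lem:key}
Let $\Gamma$ be a graph with positive edge weights $\sigma_{ij}=\sigma_{ji}$, and let $d_j=\sum_{i\in N_\Gamma(j)}\sigma_{ij}$. For each vertex $i$, let $H_i$ be a graph on $N_\Gamma(i)$ with independence number at most $2$. For $j\in N_\Gamma(i)$ put
\[
R(i,j)=2\sigma_{ij}+\sum_{k:\ jk\in E(H_i)}(\sigma_{ij}+\sigma_{ik}).
\]
Then
\[
\sum_j d_j\le\sum_j\ \sum_{i\in N_\Gamma(j)}\frac{\sigma_{ij}}{d_j}\,R(i,j).
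\]
\end{lem}

For each non-isolated vertex $j$, the inner sum on the right is a weighted average of the numbers $R(i,j)$.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\varphi:E(G)\to\mathbb R_{\ge0}$ give every triangle total weight at least $1$. By linear programming duality, it suffices to show that $\varphi(E(G))\ge m$. Put
\[
\lambda_i=\varphi(E_i)-a_i\ge0,\qquad \sigma_{ij}=s_{ij}-\varphi(E_{ij}),\qquad d_j^-=\sum_{k\ne j}\max\{0,-\sigma_{jk}\}.
\]
By \eqref{eq:m}, our goal is
\begin{equation}\label{eq:goal}
\sum_{i<j}\sigma_{ij}\le\sum_j\lambda_j.
\end{equation}

Let $\Gamma$ be the graph on $[r]$ whose edges are the pairs with $\sigma_{ij}>0$. Every edge of $\Gamma$ has $s_{ij}>0$. Join $j,k\in N_\Gamma(i)$ in $H_i$ if $ijk$ is good. By Lemma~\ref{lem:local}(ii), $H_i$ has independence number at most $2$.

Let $ij\in E(\Gamma)$. Lemma~\ref{lem:local}(i), with $i$ and $j$ exchanged, gives $\varphi(E_j)+\varphi(E_{ij})\ge s_{ij}+a_j$. That is, $\sigma_{ij}\le\lambda_j$. If $jk\in E(H_i)$, then the edge-disjointness noted above gives
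\[
\varphi(E_{ij})+\varphi(E_{ik})+\varphi(E_{jk})\ge\rho_{ijk}\ge s_{ij}+s_{ik}+s_{jk},
\]
so $\sigma_{ij}+\sigma_{ik}\le-\sigma_{jk}$. Summing over $k$, we obtain $R(i,j)\le2\lambda_j+d_j^-$. This bound is nonnegative and does not depend on $i$, so Lemma~\ref{lem:key} yields
\[
\sum_jd_j\le\sum_j(2\lambda_j+d_j^-).
\]
Since $\sum_j(d_j-d_j^-)=2\sum_{i<j}\sigma_{ij}$, this is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sub:local}

As $G$ is $K_4$-free, the following two facts hold. A vertex has at most two neighbours in any clique of $P$ that does not contain it. Two adjacent vertices outside a clique of $P$ have at most one common neighbour in it.

We first list the pairs of positive surplus. Suppose that $|T_i|,|T_j|\le2$. Then $T_i\cup T_j$ spans no triangle, and it spans no edge if both cliques are single vertices. It follows that $|E_{ij}|\le|T_i|+|T_j|-2$, so $s_{ij}\le0$. If $|T_i|=3$, then $|E_{ij}|\le2|T_j|$, so $s_{ij}\le|T_j|-1\le2$. Hence a pair with $s_{ij}>0$, labelled so that $|T_i|=3$, is of one of the following two kinds.
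\begin{itemize}
\item A \emph{full pair}: $|T_j|\in\{2,3\}$ and every vertex of $T_j$ has two neighbours in $T_i$. Here $s_{ij}=|T_j|-1$.
\item A \emph{five-pair}: $|T_j|=3$ and $|E_{ij}|=5$. Here $s_{ij}=1$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:local}(i)]
We have seen that $s_{ij}\le2$. Let $s_{ij}>0$. If $|T_i|=3$, then exactly $s_{ij}+1$ vertices of $T_j$ have two neighbours in $T_i$. They form triangles with different edges of $T_i$, and these triangles are edge-disjoint. If $|T_i|=2$, then $s_{ij}=1$ and $|T_j|=3$. Both vertices of $T_i$ have two neighbours in $T_j$, so they have a common neighbour there.
\end{proof}

For part (ii), fix a pair $ij$ with $s_{ij}>0$ and $|T_i|=3$. For a vertex $w\notin T_i\cup T_j$, let $S(w)=N(w)\cap(T_i\cup T_j)$, and let $f(w)$ be $|S(w)|$ minus the number of edges of $E_{ij}$ inside $S(w)$. For $k\ne i,j$ we have
\[
\sum_{w\in T_k}f(w)=|E_{ik}|+|E_{jk}|-\rho_{ijk}.
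\]
Consequently,
\begin{equation}\label{eq:f}
s_{ij}+s_{ik}+s_{jk}-\rho_{ijk}=\sum_{w\in T_k}\bigl(f(w)-2\bigr)-\bigl(|T_i|+|T_j|-4-s_{ij}\bigr).
\end{equation}
The last bracket equals $0$ for a full pair and $1$ for a five-pair.

\begin{claim}\label{clm:full}
Every triple containing a full pair is good.
\end{claim}

\begin{proof}
By \eqref{eq:f}, it is enough to show that $f(w)\le2$ for all $w$. If $w$ has two neighbours in $T_i$, then each neighbour of $w$ in $T_j$ is adjacent to one of them, so $f(w)\le2$. Otherwise $|S(w)|\le2$, unless $w$ has one neighbour $x$ in $T_i$ and two in $T_j$. The latter two miss different vertices of $T_i$. So one of them is adjacent to $x$, and again $f(w)\le2$.
\end{proof}

Now let $ij$ be a five-pair. One vertex $u$ of $T_j$ has a single neighbour $y$ in $T_i$. The other two vertices of $T_j$ have two neighbours each in $T_i$, and exactly one common neighbour $x$ there. We have $x\ne y$, since otherwise $T_j\cup\{x\}$ would be a $K_4$. We call the ordered pair $(x,y)$ the \emph{type of $j$ at $i$}.

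\begin{claim}\label{clm:five}
Let $ij$ and $ik$ be five-pairs, let $T_i=\{x,y,z\}$, and let $j$ have type $(x,y)$ at $i$. If $ijk$ is not good, then $k$ has type $(x,z)$ at $i$.
\end{claim}

\begin{proof}
Write $T_j=\{u,u',u''\}$, where the neighbourhoods of $u,u',u''$ in $T_i$ are $\{y\}$, $\{x,y\}$ and $\{x,z\}$, respectively. The non-edges between $T_i$ and $T_j$ are $xu$, $uz$, $zu'$ and $yu''$.

Suppose that $f(w)\ge3$. Then either $|S(w)|=3$ and $S(w)$ contains two of these non-edges, or $|S(w)|=4$ and it contains at least three. Hence $S(w)$ is one of
\[
\{x,z,u\},\qquad\{z,u,u'\},\qquad\{x,z,u,u'\},
\]
and $f(w)=3$.

Since $ijk$ is not good, \eqref{eq:f} gives two vertices $w,w'\in T_k$ with $f(w)=f(w')=3$. They cannot both be adjacent to $x$ and $z$, and they cannot both be adjacent to $u$ and $u'$. So we may assume that $S(w)=\{x,z,u\}$ and $S(w')=\{z,u,u'\}$.

Thus $w'$ has the single neighbour $z$ in $T_i$, and the second entry of the type of $k$ is $z$. The first entry is a neighbour of $w$ in $T_i$ other than $z$, so it is $x$.
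\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}(ii)]
Suppose that none of the three triples is good. By Claim~\ref{clm:full}, the pairs $ij$, $ik$ and $il$ are five-pairs. By Claim~\ref{clm:five}, the types of $j,k,l$ at $i$ are pairwise different and have the same first entry. But only two types have a given first entry, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sub:key}

We use the theorem of Motzkin and Straus~\cite{MS} in the following form. If $H$ has independence number at most $2$ and $u_j\ge0$ for all $j\in V(H)$, then
\begin{equation}\label{eq:MS}
\sum_ju_j^2+2\sum_{jk\in E(H)}u_ju_k\ge\frac12\Bigl(\sum_ju_j\Bigr)^2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix a vertex $i$, and put $u_j=\sigma_{ij}/\sqrt{d_j}$ for $j\in N_\Gamma(i)$. Grouping the two terms that come from each edge of $H_i$, we get
\[
\sum_{j\in N_\Gamma(i)}\frac{\sigma_{ij}}{d_j}R(i,j)
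=2\sum_ju_j^2+\sum_{jk\in E(H_i)}(\sigma_{ij}+\sigma_{ik})\Bigl(\frac{\sigma_{ij}}{d_j}+\frac{\sigma_{ik}}{d_k}\Bigr).
\]
By the Cauchy--Schwarz inequality, each term of the last sum is at least $(u_j+u_k)^2\ge4u_ju_k$. So \eqref{eq:MS} gives
\[
\sum_{j\in N_\Gamma(i)}\frac{\sigma_{ij}}{d_j}R(i,j)\ge\Bigl(\sum_ju_j\Bigr)^2\ge2\sqrt{d_i}\sum_ju_j-d_i
=2\sum_{j\in N_\Gamma(i)}\sigma_{ij}\sqrt{\frac{d_i}{d_j}}-d_i.
\]
Now sum over $i$. The right-hand side becomes
\[
2\sum_{ij\in E(\Gamma)}\sigma_{ij}\Bigl(\sqrt{\frac{d_i}{d_j}}+\sqrt{\frac{d_j}{d_i}}\,\Bigr)-\sum_id_i
\ \ge\ 4\sum_{ij\in E(\Gamma)}\sigma_{ij}-\sum_id_i\ =\ \sum_id_i.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:int}}\label{sec:int}

Theorem~\ref{thm:frac} and the theorem of Haxell and R\"odl~\cite{HR} already give $t_e(G)\ge m-o(n^2)$. To obtain the stated error, we find an almost equally large fractional packing whose weights are all small. We round it to a family of triangles that uses each edge a bounded number of times, and then split this family into packings.

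Let $\mathcal T$ be the set of triangles of $G$, and let $D$ be a positive integer.

\begin{lem}\label{lem:spread}
There is a fractional triangle packing of $G$ of size at least $m-9Dn$ in which every weight is at most $1/D$.
\end{lem}

\begin{proof}
Let $\varphi:E(G)\to\mathbb R_{\ge0}$ and $\psi:\mathcal T\to\mathbb R_{\ge0}$ satisfy $\varphi(E(T))+\psi(T)\ge1$ for every $T\in\mathcal T$. By linear programming duality, it suffices to show that
\[
\varphi(E(G))+\psi(\mathcal T)/D\ge m-9Dn.
\]
Define $\sigma_{ij}$ and $d_j^-$ as in Subsection~\ref{sub:main}, and note that $\sigma_{ij}\le s_{ij}\le2$. Let $\psi_{ijk}$ be the total $\psi$-weight of the triangles counted by $\rho_{ijk}$. Summing the constraints of these triangles shows that every good triple satisfies
\begin{equation}\label{eq:psi}
\sigma_{ij}+\sigma_{ik}\le-\sigma_{jk}+\psi_{ijk}.
\end{equation}

Start with the graph of all pairs with $\sigma_{ij}>0$. As long as some non-isolated vertex has weighted degree less than $6D$, delete all edges at that vertex. The deleted edges have total weight at most $6Dr$. Let $\Gamma$ be the graph that remains, let $d_j$ be its weighted degrees, and define the graphs $H_i$ as before. Every edge $ij$ of $\Gamma$ satisfies $\sigma_{ij}/d_j\le1/(3D)$. By \eqref{eq:psi}, it also satisfies
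\[
R(i,j)\le4+d_j^-+\sum_{k\ne i,j}\psi_{ijk}.
\]
Each triple has six orderings, so Lemma~\ref{lem:key} gives
\[
\sum_jd_j\le4r+\sum_jd_j^-+\frac{6\,\psi(\mathcal T)}{3D}.
\]
Taking the deleted edges into account, we find that
\[
\sum_{i<j}\sigma_{ij}\le6Dr+\frac12\sum_j(d_j-d_j^-)\le(6D+2)r+\psi(\mathcal T)/D.
\]
Finally, \eqref{eq:m} gives $\varphi(E(G))\ge\sum_{i<j}(s_{ij}-\sigma_{ij})\ge m-r-\sum_{i<j}\sigma_{ij}$. Hence
\[
\varphi(E(G))+\psi(\mathcal T)/D\ge m-(6D+3)r\ge m-9Dn.\qedhere
\]
\end{proof}

The next step is the rounding argument of Beck and Fiala~\cite{BF}.

\begin{lem}\label{lem:round}
There is a set $\mathcal F\subseteq\mathcal T$ with $|\mathcal F|\ge D(m-9Dn)$ such that every edge lies in at most $D+2$ members of $\mathcal F$.
\end{lem}

\begin{proof}
Multiply the weights in Lemma~\ref{lem:spread} by $D$. The new weights lie in $[0,1]$. The \emph{load} of an edge, meaning the total weight of the triangles containing it, is at most $D$. Call a triangle \emph{floating} if its weight lies strictly between $0$ and $1$. Call an edge \emph{active} if it lies in at least four floating triangles.

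Suppose that floating triangles exist. Then they outnumber the active edges, so there is a nonzero change of the floating weights that preserves the load of every active edge. Choose its sign so that the total weight does not decrease, and apply a multiple of it that keeps all weights in $[0,1]$ and makes a floating weight equal to $0$ or $1$. Repeat until no triangle is floating, and let $\mathcal F$ be the set of triangles of weight $1$.

The load of an edge is unchanged while the edge is active. Once it is inactive it stays so, and its load grows by less than $3$ in total. The final load is an integer, so it is at most $D+2$.
\end{proof}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex. We need the following case of a colouring theorem.

\begin{thm}[Molloy and Reed~\cite{MR}]\label{thm:MR}
There is a constant $c$ such that, for all $\Delta\ge3$, the edges of every linear $3$-uniform hypergraph with maximum degree at most $\Delta$ can be partitioned into at most $\Delta+c\Delta^{2/3}\log^4\Delta$ matchings.
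\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
If $m<n$, then $n^{1/4}m^{3/4}\ge m$, and the bound is trivial for large $C$. Assume that $m\ge n$, and put $D=\lceil(m/n)^{3/4}\rceil$.

Regard the set $\mathcal F$ of Lemma~\ref{lem:round} as a $3$-uniform hypergraph with vertex set $E(G)$. It is linear and has maximum degree at most $D+2$. Its matchings are sets of edge-disjoint triangles. By Theorem~\ref{thm:MR}, it splits into at most $D(1+\eta)$ matchings, where $\eta=c'D^{-1/3}\log^4(D+2)$ and $c'$ is an absolute constant. Taking the largest matching, we obtain
\[
t_e(G)\ge\frac{\max\{0,\,m-9Dn\}}{1+\eta}\ge m-9Dn-\eta m.
\]
We have $Dn\le2n^{1/4}m^{3/4}$, $mD^{-1/3}\le n^{1/4}m^{3/4}$ and $\log(D+2)=O(\log(2+m/n))$. This proves the bound. The last statement of the theorem follows from $m\le n^2$ and $p^*(G)=e-t_e(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

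For $U\subseteq V(G)$, let
\[
C_U(z)=\sum_{K}(-z)^{|K|},
\]
where $K$ runs over all cliques in $U$, including the empty one. This is the dependence polynomial of Fisher and Solow~\cite{FS}. Fisher~\cite{Fisher} used its roots to bound the number of triangles in a graph. For $v\notin U$ we have
\begin{equation}\label{eq:rec}
C_{U\cup\{v\}}(z)=C_U(z)-z\,C_{U\cap N(v)}(z).
\end{equation}

Call $z>0$ \emph{admissible} if $C_U(z)>0$ for all $U\subseteq V(G)$. We apply the ratio induction familiar from the local lemma (see~\cite{Shearer,SS}) along the greedy partition.

\begin{lem}\label{lem:adm}
Every admissible $z$ satisfies $z<1/r$.
\end{lem}

\begin{proof}
We omit the argument $z$ from the notation. By \eqref{eq:rec}, adding a vertex to $U$ multiplies $C_U$ by a factor in $(0,1]$. We prove by induction on $j\in[r]$ that $jz<1$ and that
\begin{equation}\label{eq:ratio}
\frac{C_{U\cup\{v\}}}{C_U}\le\frac{1-jz}{1-(j-1)z}
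\qquad\text{whenever } U\supseteq T_1\cup\dots\cup T_{j-1}\text{ and } v\in T_j\setminus U.
\end{equation}

Let $U$ and $v$ be as in \eqref{eq:ratio}. Start with $U\cap N(v)$, and add the other vertices of $U$ one at a time, in increasing order of the index of their clique. For each $i<j$, the vertex $v$ has a non-neighbour in $T_i$, because $P$ is greedy. When this non-neighbour is added, the current set already contains $T_1\cup\dots\cup T_{i-1}$. So the induction hypothesis applies to that step, and
\[
\frac{C_U}{C_{U\cap N(v)}}\le\prod_{i=1}^{j-1}\frac{1-iz}{1-(i-1)z}=1-(j-1)z.
\]
Together with \eqref{eq:rec}, this gives \eqref{eq:ratio}. The left-hand side of \eqref{eq:ratio} is positive, so $jz<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
All small positive numbers are admissible, and admissibility is an open condition. By Lemma~\ref{lem:adm}, there is therefore a least positive number $z_0$ that is not admissible, and $z_0\le1/r$. By continuity, $C_U(z_0)\ge0$ for every $U$, with equality for some $U$. By \eqref{eq:rec}, $C_U(z_0)$ does not increase when $U$ grows. Hence
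\[
0=C_{V(G)}(z_0)=1-nz_0+ez_0^2-t(G)z_0^3.
\]
Thus $1/z_0$ is a root of $x^3-nx^2+ex-t(G)$, and $\beta\ge1/z_0\ge r$.

The equation for $\beta$ reads $t(G)=\beta\bigl(e-\beta(n-\beta)\bigr)$. So \eqref{eq:HS} gives
\[
t_e(G)\ge t(G)/r\ge t(G)/\beta=e-\beta(n-\beta).
\]
If $r+\beta\ge n$, then $\beta(n-\beta)-r(n-r)=(\beta-r)(n-\beta-r)\le0$. In this case the last display gives $t_e(G)\ge t(G)/r\ge e-r(n-r)$, which proves both parts of Conjecture~\ref{conj}.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:frac} is tight for many graphs. A complete tripartite graph with parts of sizes $x\ge y\ge z$ has $r=x$ and $m=yz$, and the $yz$ edges between its two smaller parts meet every triangle. The theorem is also tight for the counterexamples $F_1^{\mathbf k}$ of~\cite[Section 2.1]{HMWZ}. In the notation of that paper, $m=k_1^2+k_2^2+k_3^2+k_1k_3$. The copies of the edges $ac$, $ef$, $gi$ and $ci$ are exactly $m$ in number and meet every triangle. For these graphs, \eqref{eq:HS} gives only $m-k_1k_2k_3/r$.

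The bound $p^*(G)\le r(n-r)$ fails if $K_4$ is allowed. Let $4\mid n$, and add a perfect matching inside each side of $K_{n/2,n/2}$. This graph has a greedy partition of size $n/4$. Every clique on at least three vertices uses a matching edge, so $p^*(G)=n^2/4-O(n)$, even for fractional decompositions.

For $r\ge n/2$, however, the fractional bound holds for all graphs. The proof that $z_0\le1/r$ and $C_{V(G)}(z_0)=0$ did not use $K_4$-freeness. Consider Shearer's weights~\cite{Shearer}
\[
h(K)=z_0^{|K|}C_{N(K)}(z_0)\ge0,
\]
where $N(K)$ is the common neighbourhood of the clique $K$. We have $h(\emptyset)=0$, and inclusion--exclusion gives $\sum_{K\supseteq S}h(K)=z_0^{|S|}$ for every clique $S$. So the weights $h(K)/z_0^2$ on the cliques with $|K|\ge2$ form a fractional decomposition of $E(G)$. Its cost is
\[
\sum_K(|K|-1)\frac{h(K)}{z_0^2}=\frac1{z_0}\Bigl(n-\frac1{z_0}\Bigr).
\]
This is at most $n^2/4$, as was known from~\cite{BHKNW}, and it is at most $r(n-r)$ when $r\ge n/2$.

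Lemma~\ref{lem:key} also shows that every claw-free graph $G$ with $n$ vertices and $e$ edges satisfies $t_e^*(G)\ge(e-n)/3$. To see this, let $\varphi$ be as in Subsection~\ref{sub:main}. Put $\sigma_{uv}=1/3-\varphi(uv)$ on the edges of $G$, let $\Gamma$ consist of the edges with $\sigma_{uv}>0$, and let $H_u=G[N_\Gamma(u)]$. Then $R(u,v)\le2/3+d_v^-$, so $\sum_{uv\in E(G)}\sigma_{uv}\le n/3$. By~\cite{HR}, all but $o(n^2)$ edges of a claw-free graph can therefore be packed into edge-disjoint triangles. This extends the theorem of Tyomkyn~\cite{Tyomkyn} that a graph with independence number at most $2$ has $n^2/12-o(n^2)$ edge-disjoint triangles.

It remains open whether the error term in Theorem~\ref{thm:int} can be removed when $r+\beta<n$. By Theorem~\ref{thm:frac}, any counterexample to Conjecture~\ref{conj}(b) would have to come from a gap between $t_e$ and $t_e^*$.

\small
\begin{thebibliography}{99}

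\bibitem{BHKNW}
J. Balogh, J. He, R. A. Krueger, T. Nguyen, and M. C. Wigal, Clique covers and decompositions of cliques of graphs, {\it Adv. Comb.} (2026), Paper No.~9.

\bibitem{BW}
J. Balogh and M. C. Wigal, Packing edge disjoint cliques in graphs, {\it Combinatorica}, \textbf{45} (2025), Article 56.

\bibitem{BF}
J. Beck and T. Fiala, ``Integer-making'' theorems, {\it Discrete Appl. Math.}, \textbf{3} (1981), 1--8.

\bibitem{Chung}
F. R. K. Chung, On the decomposition of graphs, {\it SIAM J. Algebraic Discrete Methods}, \textbf{2} (1981), 1--12.

\bibitem{EGP}
P. Erd\H{o}s, A. W. Goodman, and L. P\'osa, The representation of a graph by set intersections, {\it Canad. J. Math.}, \textbf{18} (1966), 106--112.

\bibitem{Fisher}
D. C. Fisher, Lower bounds on the number of triangles in a graph, {\it J. Graph Theory}, \textbf{13} (1989), 505--512.

\bibitem{FS}
D. C. Fisher and A. E. Solow, Dependence polynomials, {\it Discrete Math.}, \textbf{82} (1990), 251--258.

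\bibitem{GK2017}
E. Gy\H{o}ri and B. Keszegh, On the number of edge-disjoint triangles in $K_4$-free graphs, {\it Combinatorica}, \textbf{37} (2017), 1113--1124.

\bibitem{GK1979}
E. Gy\H{o}ri and A. V. Kostochka, On a problem of G. O. H. Katona and T. Tarj\'an, {\it Acta Math. Acad. Sci. Hungar.}, \textbf{34} (1979), 321--327.

\bibitem{HR}
P. E. Haxell and V. R\"odl, Integer and fractional packings in dense graphs, {\it Combinatorica}, \textbf{21} (2001), 13--38.

\bibitem{HM}
J. He and F. Ma, Sharp fractional clique packings in clique-free graphs, arXiv:2611.41062, 2026.

\bibitem{HMWZ}
J. He, J. Ma, Y. Wang, and C. Zu, On the number of triangles in $K_4$-free graphs, arXiv:2509.12100, 2025.

\bibitem{HS}
S. Huang and L. Shi, Packing triangles in $K_4$-free graphs, {\it Graphs Combin.}, \textbf{30} (2014), 627--632.

\bibitem{Kahn}
J. Kahn, Proof of a conjecture of Katona and Tarj\'an, {\it Period. Math. Hungar.}, \textbf{12} (1981), 81--82.

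\bibitem{LZ}
Z. Liu and Q. Zeng, On the number of edge-disjoint $K_r$ in $K_{r+1}$-free graphs, arXiv:2611.26669, 2026.

\bibitem{MR}
M. Molloy and B. Reed, Near-optimal list colorings, {\it Random Structures Algorithms}, \textbf{17} (2000), 376--402.

\bibitem{MS}
T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, {\it Canad. J. Math.}, \textbf{17} (1965), 533--540.

\bibitem{SS}
A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, {\it J. Stat. Phys.}, \textbf{118} (2005), 1151--1261.

\bibitem{Shearer}
J. B. Shearer, On a problem of Spencer, {\it Combinatorica}, \textbf{5} (1985), 241--245.

\bibitem{Tuza}
Z. Tuza, Unsolved Combinatorial Problems, Part I, BRICS Lecture Series LS-01-1, 2001.

\bibitem{Tyomkyn}
M. Tyomkyn, Many disjoint triangles in co-triangle-free graphs, {\it Combin. Probab. Comput.}, \textbf{30} (2021), 153--162.

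\bibitem{Zhang}
W. Zhang, Clique decompositions and covers for large graphs, arXiv:2608.25233, 2026.

\end{thebibliography}

\end{document}
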